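\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Thur}[1]{\left\| #1 \right\|_T}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Torsion detects the Thurston norm]{Twisted Reidemeister torsion
detects the Thurston norm: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl and Nagel proved that the Thurston norm of an irreducible $3$-manifold
is detected by the torsion of a representation with finite image, which can be
taken to be integral or to be defined over almost any finite prime field. We
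give a short proof that works over every field of characteristic different from
two. For graph manifolds it uses one explicit representation by $2\times 2$
matrices. For the other manifolds it uses virtual fibring and two substitutions
in a single rational function.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a $3$-manifold. The \emph{Thurston norm} $\Thur\theta$ of a class
$\theta\in H^1(N;\IZ)$ is the least value of
\[
\chi_-(\Sigma)=\sum_i\max(-\chi(\Sigma_i),0),
\]
where $\Sigma$ ranges over the properly embedded oriented surfaces dual to
$\theta$ and the $\Sigma_i$ are the components of $\Sigma$. It is a semi-norm
\cite{Th86}.

Let $K$ be a field. The \emph{width} of a non-zero Laurent polynomial over $K$
is its highest exponent minus its lowest exponent. This extends to a
homomorphism $\width\colon K(t)^\times\to\IZ$, and one sets $\width 0=0$.

\begin{defn}
\begin{enumerate}
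\item A \emph{representation} of $\pi_1(N)$ is a $K$-vector space $V$ with a
linear right action. We write $V_\theta$ for $K(t)\otimes_K V$ with the action
$(z\otimes v)\cdot g=zt^{\theta(g)}\otimes vg$.
\item A \emph{lattice} is a free abelian group $W$ of finite positive rank on
which $\pi_1(N)$ acts from the right through a finite group. It determines a
representation $W^K=K\otimes_\IZ W$ over each field $K$.
\end{enumerate}
\end{defn}

The module $V_\theta$ has a Reidemeister torsion $\tau(N;V_\theta)\in K(t)$,
recalled in Section~\ref{sec:prelim}. Friedl and Kim \cite{FK06} showed that
its width is at most $\dim V\cdot\Thur\theta$. Friedl and Vidussi \cite{FV15}
showed that some complex representation with finite image attains this bound
if $N$ is irreducible and not a closed graph manifold. Friedl and Nagel
\cite[Theorem~1.3]{FN15} included closed graph manifolds, and proved that the
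representation can be taken to be integral, or to be defined over $\IF_q$ for
almost all primes $q$. We prove their theorem in the following form.

\begin{thm}\label{thm:main}
Let $N\neq D^2\times S^1$ be an irreducible $3$-manifold, let
$\theta\in H^1(N;\IZ)$, and let $K$ be a field of characteristic different
from $2$. Then there is a lattice $W$ such that $V=W^K$ satisfies
\[
\dim V\cdot\Thur\theta=\width\tau(N;V_\theta).
\]
If $\theta\neq0$, we can also arrange that $\tau(N;V_\theta)\neq0$.
\end{thm}

The choice $K=\IC$ gives the integral statement of \cite{FN15}. The choice
$K=\IF_q$ gives the statement over finite fields, now for every odd prime $q$.

As in \cite{FN15}, graph manifolds are treated separately. For them, the proof
in \cite{FN15} rests on a theorem of Nagel \cite[Theorem~2.15]{Na16}. Nagel
prescribes characters on the decomposing tori, removes the obstruction to
extending them by covering each block, and reassembles these covers. We keep
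his idea of starting from the tori, but use signs as values. The obstruction in
a block is then $\pm1$, and $-1$ is a commutator of two integral $2\times2$
matrices. So the representation can be written down directly
(Lemma~\ref{lem:dihedral}).

For the other manifolds, \cite{FN15} adapts the argument of \cite{FV15}, which
goes through multivariable Alexander polynomials, the Alexander norm and the
faces of a Newton polytope. A separate step then reduces modulo primes. We keep
two ideas from these papers: twisting by a character of finite order to protect
the extreme coefficients \cite{FV15}, and summing its conjugates to obtain a
lattice \cite{FN15}. The rest is replaced by two substitutions in one quotient
of minors, which work over any field (Proposition~\ref{prop:line}).

No result of \cite{FK06,FN15,FV15,Na16} is used below. We do rely on the same
topological theorems as \cite{FN15}, and state them where they are needed. In
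particular, the virtual fibring theorem of Agol, Przytycki--Wise and Wise is
still required for manifolds that are not graph manifolds.

\subsection*{Conventions}
All $3$-manifolds are smooth, compact, connected and orientable, and their
boundary is empty or a union of tori. Representations are non-zero and of
finite dimension. We write $\doteq$ for equality in $K(t)$ up to a factor
$ct^k$ with $c\in K^\times$ and $k\in\IZ$. Such factors do not affect the
width.

\section{Preliminaries}\label{sec:prelim}

Let $C$ be a finite acyclic complex of vector spaces with bases $c_i$. Choose
families $b_i$ in $C_i$ that $\partial_i$ maps bijectively onto bases of
$\operatorname{im}\partial_i$. The \emph{torsion} of $C$ is
\[
\tau(C)=\prod_i\det[\,\partial b_{i+1},b_i\,/\,c_i\,]^{(-1)^{i+1}},
\]
where the bracket is the matrix expressing the basis $(\partial b_{i+1},b_i)$
in terms of $c_i$. We put $\tau(C)=0$ if $C$ is not acyclic. This is the
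convention of \cite{Tu01}, in which a circle has torsion $(t-1)^{-1}$; the
results quoted in the introduction are to be read in this convention.

Let $C(N)$ be the cellular chain complex of the universal cover of $N$, with
one lift of each cell as a basis over $\IZ[\pi_1(N)]$. Then $\tau(N;V_\theta)$
is the torsion of $C(N;V_\theta)=V_\theta\otimes_{\IZ[\pi_1(N)]}C(N)$, based
using a basis of $V$. It is well defined up to $\doteq$ and invariant under
subdivision. Torsion is unchanged by field extension. Up to sign it is
multiplicative in short exact sequences of compatibly based acyclic complexes,
and in particular in direct sums. See \cite{Tu01} for these facts.

If $\theta=0$, then $\tau(N;V_\theta)\in K$, so Theorem~\ref{thm:main} holds
with $W=\IZ$. It remains to consider $\theta\neq0$. We will use without comment
that an irreducible $N\neq D^2\times S^1$ has incompressible boundary, and that
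its finite covers are again irreducible with incompressible boundary.

\begin{defn}
A representation $V$ \emph{detects} $\theta$ if $\tau(N;V_\theta)\neq0$ and
$\width\tau(N;V_\theta)=\dim V\cdot\Thur\theta$. A non-zero class is
\emph{fibred} if it is induced by a fibre bundle projection $N\to S^1$.
\end{defn}

The three lemmas of this section are standard. The first is Turaev's formula
for torsion in terms of minors \cite[Section~2]{Tu01}.

\begin{lem}\label{lem:minors}
Let $C$ be a finite complex of finitely generated based free modules over a
commutative ring $R$. Suppose that $C$ becomes acyclic under a homomorphism
$h_0$ from $R$ to a field. Then there are $P,Q\in R$ with $h_0(PQ)\neq0$ and
the following property: under any homomorphism $h$ from $R$ to a field with
$h(PQ)\neq0$, the complex becomes acyclic with torsion $\pm h(P)/h(Q)$.
\end{lem}

\begin{proof}
Working under $h_0$, choose the families $b_i$ as subsets of the bases $c_i$.
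Then $b_{i-1}$ spans a complement of
$\ker\partial_{i-1}=\operatorname{im}\partial_i$. Hence the submatrix $D_i$ of
$\partial_i$ from $b_i$ to $c_{i-1}\setminus b_{i-1}$ is square, and
$h_0(\det D_i)\neq0$. Let $P$ and $Q$ be the products of the $\det D_i$ over
even and odd $i$ respectively. If $h(PQ)\neq0$, then under $h$ the map
$\partial_i$ has rank at least $|b_i|$. Since $|b_i|+|b_{i+1}|=|c_i|$, equality
holds and the complex is acyclic. Finally,
$\det[\partial b_{i+1},b_i/c_i]=\pm h(\det D_{i+1})$.
\end{proof}

\begin{lem}\label{lem:fibred}
If $N\neq D^2\times S^1$ is irreducible, then the trivial representation $K$
detects every fibred class $\psi$.
\end{lem}

\begin{proof}
Write $\psi$ as $k\geq1$ times a primitive class, whose fibre is $S$. Then
$\chi(S)\leq0$. Fibres minimise the norm \cite[Section~3]{Th86}, so
$\Thur\psi=-k\chi(S)$. Milnor's formula for a mapping torus \cite{Mi68} reads
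\[
\tau(N;K_\psi)\doteq\prod_i\det(1-t^k\mu_i)^{(-1)^{i+1}},
\]
where $\mu_i$ is the monodromy on $H_i(S;K)$. As $\mu_i$ is invertible, the
$i$-th determinant has width $k\dim H_i(S;K)$. So the product has width
$-k\chi(S)$.
\end{proof}

\begin{lem}\label{lem:cover}
Let $p\colon M\to N$ be a finite cover, and let $W$ be a lattice for $\pi_1(M)$
such that $W^K$ detects $p^*\theta$. Then
$\ind W=W\otimes_{\IZ[\pi_1(M)]}\IZ[\pi_1(N)]$ is a lattice for $\pi_1(N)$, and
$(\ind W)^K$ detects $\theta$.
\end{lem}

\begin{proof}
Let $d$ be the degree of $p$. The rank of $\ind W$ is $d$ times that of $W$.
The kernel of the action on $W$ has a normal core of finite index in
$\pi_1(N)$, and this core acts trivially on $\ind W$. So $\ind W$ is a lattice.
The manifolds $M$ and $N$ have the same universal cover, and $w\mapsto
w\otimes1$ induces an isomorphism
\[
C\bigl(M;(W^K)_{p^*\theta}\bigr)\cong C\bigl(N;((\ind W)^K)_\theta\bigr).
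\]
If the bases are chosen using coset representatives, it preserves them up to
powers of $t$. Thus the two torsions agree. The lemma now follows from Gabai's
formula $\Thur{p^*\theta}=d\Thur\theta$ \cite[Corollary~6.13]{Ga83}.
\end{proof}

\section{Graph manifolds}\label{sec:graph}

By a \emph{graph manifold} we mean an irreducible $3$-manifold whose JSJ pieces
are all Seifert fibred.

\begin{defn}
A \emph{product decomposition} of a $3$-manifold $M$ is a finite, possibly
empty, family of disjoint incompressible tori that cuts $M$ into \emph{blocks}
$B_v=\Sigma_v\times S^1$. Here each $\Sigma_v$ is a connected orientable
surface with positive genus and non-empty boundary. A block may be glued to
itself. We write $f_v\in\pi_1(B_v)$ for the class of the $S^1$-factor and call
it the \emph{fibre}.
\end{defn}

The next lemma collects well-known facts.

\begin{lem}\label{lem:graphcover}
Let $N\neq D^2\times S^1$ be a graph manifold with infinite fundamental group.
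Then some finite cover of $N$ is a torus bundle, is $T^2\times I$, or has a
product decomposition.
\end{lem}

\begin{proof}
If $N$ is neither Seifert fibred nor a Sol manifold, then the JSJ tori of some
finite cover form a product decomposition. This is
\cite[Proposition~4.4]{LW97}; see also \cite[Lemma~2.1]{KL98} and
\cite[Section~2]{PW14}. A Sol manifold is finitely covered by a torus bundle.

If $N$ is Seifert fibred, then by our hypotheses its base orbifold is Euclidean
or hyperbolic. So $N$ is finitely covered by an orientable circle bundle over a
torus, an annulus or an orientable surface of genus at least two \cite{Sc83}.
The first two cases give a torus bundle and $T^2\times I$. In the third case
the bundle is a single block if it has boundary. If it is closed, it becomes a
block when cut along the torus over a non-separating curve.
\end{proof}

We now construct the representation. Its image lies in the dihedral group
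$D\subset\operatorname{GL}(2,\IZ)$ of the eight signed permutation matrices. We
identify $\pm1$ with the central elements of $D$.

\begin{lem}\label{lem:dihedral}
If $M$ has a product decomposition, then there is a homomorphism
$\rho\colon\pi_1(M)\to D$ with $\rho(f_v)=-1$ for every $v$.
\end{lem}

\begin{proof}
Let $T$ be a torus of the decomposition or a component of $\partial M$. The
fibres on the one or two sides of $T$ are non-zero in $H_1(T;\IF_2)$. Two
non-zero vectors over $\IF_2$ are equal or linearly independent. Hence there is
a character $\varepsilon_T\colon\pi_1(T)\to\{\pm1\}$ taking the value $-1$ on
these fibres.

Now fix a block $B_v$, with boundary tori $T_1,\dots,T_r$, and write
\[
\pi_1(B_v)=\Bigl\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_r \Bigm|
\prod_i[a_i,b_i]\prod_jc_j=1\Bigr\rangle\times\langle f_v\rangle,
\]
where $g\geq1$ and $c_j,f_v$ generate $\pi_1(T_j)$. Put
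$\delta=\prod_j\varepsilon_{T_j}(c_j)$ and define $\rho_v$ by
\[
f_v\mapsto-1,\qquad c_j\mapsto\varepsilon_{T_j}(c_j),\qquad
a_1\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
b_1\mapsto\begin{pmatrix}1&0\\0&\delta\end{pmatrix},
\]
and $a_i,b_i\mapsto1$ for $i>1$. The commutator of the two matrices is the
scalar $\delta$, so the relator maps to $\delta^2=1$. Thus $\rho_v$ is a
homomorphism, and it restricts to $\varepsilon_{T_j}$ on $\pi_1(T_j)$.

On the two sides of each decomposing torus, the $\rho_v$ therefore restrict to
the same homomorphism, and its values are central. By van Kampen's theorem they
extend to $\pi_1(M)$, with all stable letters mapping to $1$.
\end{proof}

Let $W_\rho$ be the lattice $\IZ^2$ of row vectors, with the action given by
$\rho$.

\begin{prop}\label{prop:dihedral}
Let $M$ be irreducible with a product decomposition, and let
$\operatorname{char}K\neq2$. Then $W_\rho^K$ detects every class
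$\theta\in H^1(M;\IZ)$.
\end{prop}

\begin{proof}
Put $A=(W_\rho^K)_\theta$ and $m_v=\theta(f_v)$. The fibre $f_v$ acts on the
two-dimensional space $A$ as the scalar $-t^{m_v}$. Since
$\operatorname{char}K\neq2$, the element $1+t^{m_v}$ is non-zero, also when
$m_v=0$. Its width is $|m_v|$.

Let $X$ be $\Sigma_v$ or one of its boundary circles. Filter $C(X\times S^1;A)$
by the cells of $X$. An $i$-cell contributes the complex $A\to A$ in degrees
$i+1$ and $i$, whose differential is multiplication by $\pm(1+t^{m_v})$.
Therefore $C(X\times S^1;A)$ is acyclic, with torsion
$\doteq(1+t^{m_v})^{-2\chi(X)}$. In particular, each decomposing torus $T$ has
torsion $\doteq1$. After subdividing, we have the Mayer--Vietoris sequence
\[
0\to\bigoplus_TC(T;A)\to\bigoplus_vC(B_v;A)\to C(M;A)\to0.
\]
It shows that $C(M;A)$ is acyclic and that
\[
\tau(M;A)\doteq\prod_v(1+t^{m_v})^{-2\chi(\Sigma_v)}.
\]
This has width $2\sum_v|m_v|\,|\chi(\Sigma_v)|$.

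The Thurston norm is additive under cutting along disjoint incompressible tori,
that is, $\Thur\theta=\sum_v\Thur{\theta|_{B_v}}$; see
\cite[Proposition~3.5]{EN85} or \cite[Proposition~11.2]{La21}. The class
$\theta|_{B_v}$ is induced by a map $(x,z)\mapsto u(x)z^{m_v}$, where
$u\colon\Sigma_v\to S^1$ is smooth. If $m_v\neq0$, this map is a fibration
whose fibre is an $|m_v|$-fold cover of $\Sigma_v$. If $m_v=0$, a regular level
set consists of annuli and tori. In both cases
$\Thur{\theta|_{B_v}}=|m_v|\,|\chi(\Sigma_v)|$. Hence
$\width\tau(M;A)=2\Thur\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for graph manifolds]
As $\theta\neq0$, the group $\pi_1(N)$ is infinite. Let $p\colon M\to N$ be the
cover from Lemma~\ref{lem:graphcover}. By Lemma~\ref{lem:cover} it suffices to
find a lattice for $p^*\theta$. If $M$ has a product decomposition, we take
$W_\rho$. Otherwise $\pi_1(M)$ is polycyclic, so the kernel of $p^*\theta$ is
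finitely generated. Then $p^*\theta$ is fibred by Stallings' theorem
\cite{St62}, and by Lemma~\ref{lem:fibred} we can take the trivial lattice
$\IZ$.
\end{proof}

\section{Non-graph manifolds}\label{sec:nongraph}

We use the virtual fibring theorem in the following form.

\begin{thm}[Agol, Przytycki--Wise, Wise]\label{thm:virtfib}
Let $N$ be an irreducible $3$-manifold that is not a graph manifold, and let
$\theta\in H^1(N;\IZ)$ be non-zero. Then there are a finite cover
$p\colon M\to N$ and a class $\phi\in H^1(M;\IZ)$ such that
$n\,p^*\theta+\phi$ is fibred for every integer $n\geq0$.
\end{thm}

Indeed, $\pi_1(N)$ is virtually special \cite{Ag13,PW18,Wi21}, and hence
virtually RFRS \cite[Section~2]{Ag08}. By \cite[Theorem~5.1]{Ag08}, some
pull-back $p^*\theta$ lies in the closure of the cone on a fibred face of the
Thurston norm ball. This cone is open and convex, and its integral classes are
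fibred \cite[Theorem~5]{Th86}. Any one of them can serve as $\phi$.

Given a class $\phi$ and a prime $\ell$, let $W_\ell$ be the lattice
$\IZ[y]/(1+y+\dots+y^{\ell-1})$, on which $g$ acts as multiplication by
$y^{\phi(g)}$. It has rank $\ell-1$, and the action factors through
$\IZ/\ell\IZ$.

\begin{prop}\label{prop:line}
Let $M\neq D^2\times S^1$ be irreducible, and let $\theta,\phi\in H^1(M;\IZ)$
be such that $n\theta+\phi$ is fibred for every $n\geq0$. Let $K$ be any field.
Then $W_\ell^K$ detects $\theta$ for all sufficiently large primes $\ell$.
\end{prop}

\begin{proof}
We may assume that $K$ is algebraically closed. Let $g\in\pi_1(M)$ act on
$R=K[x^{\pm1},y^{\pm1}]$ as multiplication by $x^{\theta(g)}y^{\phi(g)}$, and
put $C=R\otimes_{\IZ[\pi_1(M)]}C(M)$. The substitution $(x,y)\mapsto(t^n,t)$
turns $C$ into $C(M;K_{n\theta+\phi})$. For $n=0$ this complex is acyclic by
Lemma~\ref{lem:fibred}. So Lemma~\ref{lem:minors} provides non-zero elements
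\[
P=\sum_{i=a}^bP_i(y)x^i,\qquad Q=\sum_{j=c}^dQ_j(y)x^j,
\]
which we have written so that $E=P_aP_bQ_cQ_d\in K[y^{\pm1}]$ is non-zero. Put
$w=(b-a)-(d-c)$.

First we substitute $(x,y)\mapsto(t^n,t)$ with $n$ large. The summands
$P_i(t)t^{ni}$ then have no exponents in common. So $P(t^n,t)$ is non-zero, of
width $n(b-a)+O(1)$, and likewise for $Q$. Lemmas~\ref{lem:minors}
and~\ref{lem:fibred} give
\[
\Thur{n\theta+\phi}=\width\frac{P(t^n,t)}{Q(t^n,t)}=nw+O(1).
\]
By the triangle inequality the left-hand side is $n\Thur\theta+O(1)$. Thus
$w=\Thur\theta$.

Next we substitute $(x,y)\mapsto(t,\zeta)$, where $\zeta\in K^\times$ and
$E(\zeta)\neq0$. This turns $C$ into $C(M;L(\zeta)_\theta)$, where $L(\zeta)$
is the one-dimensional representation $g\mapsto\zeta^{\phi(g)}$. The extreme
coefficients of $P$ and $Q$ remain non-zero. By Lemma~\ref{lem:minors} the
torsion is $\pm P(t,\zeta)/Q(t,\zeta)$, which is non-zero of width $w$. So
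$L(\zeta)$ detects $\theta$.

Since $E$ has only finitely many zeros, for every large prime
$\ell\neq\operatorname{char}K$ none of them is a primitive $\ell$-th root of
unity. The representation $W_\ell^K$ is the direct sum of the $L(\zeta)$ over
these $\ell-1$ roots. Its torsion is therefore non-zero, of width
$(\ell-1)\Thur\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for non-graph manifolds]
Take $p\colon M\to N$ and $\phi$ from Theorem~\ref{thm:virtfib}. By
Proposition~\ref{prop:line}, some $W_\ell^K$ detects $p^*\theta$. By
Lemma~\ref{lem:cover}, the lattice $\ind W_\ell$ has the required properties.
\end{proof}

\begin{rem}
As in \cite{FN15}, a single lattice serves for $\IC$ and for almost all
$\IF_q$. Suppose that $W^\IC$ detects $\theta$, and apply
Lemma~\ref{lem:minors} to the corresponding complex over $\IZ[t^{\pm1}]$. Then
$W^{\IF_q}$ detects $\theta$ for every prime $q$ that divides none of the
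extreme coefficients of $P$ and $Q$.
\end{rem}

\end{document}
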